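\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Extremal domains for analytic content in every connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that analytic content attains its lower bound on domains of every finite connectivity and on sets with infinitely many holes, in the plane and in all higher dimensions. In fact, every summable sequence of positive numbers is the sequence of periods of an extremal set. The known counterexamples to the conjecture that disks and annuli are the only extremal domains have one hole, and it has been asserted that two or more holes are impossible. We also prove that a finitely connected planar extremal domain with rectifiable boundary has real analytic boundary. Some open questions close the paper.
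\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the case of equality in the lower estimate for analytic content. For a compact set $K\subset\CC$, the analytic content is the uniform distance on $K$ from $\bar z$ to the functions analytic near $K$; see the survey \cite{BK}. Gustafsson and Khavinson \cite{GK} extended the notion to $\RR^d$, $d\ge2$, by replacing conjugates of analytic functions with harmonic vector fields, that is, fields without divergence or curl.

\begin{definition}
The analytic content of a compact set $K\subset\RR^d$ is
$$\lambda(K)=\inf_f\,\max_{x\in K}|x-f(x)|,$$
where $f$ runs over the harmonic vector fields defined near $K$.
\end{definition}

We call $K$ a \emph{perforated set} if $K=\overline D\setminus\bigcup_jH_j$, where $D$ and the \emph{holes} $H_j$ are bounded domains with smooth connected boundaries, the closures $\overline{H_j}$ are disjoint subsets of $D$, and the perimeter
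$$P(K)=|\p D|+\sum_j|\p H_j|$$
is finite. If there are infinitely many holes, we require their diameters to tend to zero. Such a set is connected. With $N<\infty$ holes, it is the closure of a domain with $n=N+1$ boundary components. The lower estimate of \cite{K84,GK} is
\begin{equation}\label{lower}
\lambda(K)\ge \frac{d\,|K|}{P(K)},
\end{equation}
and we call $K$ \emph{extremal} when equality holds. In the plane, \eqref{lower} is one half of a proof of the isoperimetric inequality. Khavinson \cite{K87} asked the following.

\begin{question}
Which compact sets are extremal?
\end{question}

The expected answer, from \cite{K84,K87} in the plane and from \cite{GK} in space, was this.

\begin{conjecture}\label{conj}
Balls and spherical shells are the only extremal domains.
\end{conjecture}

The question is a free boundary problem. By \cite{K87,GK}, a domain $\Omega$ with analytic boundary is extremal, with analytic content $\lambda$, if and only if there is a solution of
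\begin{equation}\label{bvp}
\Delta u=d\ \text{ in }\Omega,\qquad \nabla u=\lambda\nn\ \text{ on }\p\Omega,
\end{equation}
where $\nn$ is the exterior unit normal. Thus $u$ is constant on each boundary component, and its normal derivative is the same on all of them. In the plane, $\nabla u=z-\bar\varphi$, where $\varphi$ is the best analytic approximation to $\bar z$.

For $n=1$, Serrin's theorem \cite{Se} gives a ball. The theorems of Reichel \cite{Re} and Sirakov \cite{Si} on domains with holes require the opposite sign of the normal derivative on the holes. Abanov, B\'en\'eteau, Khavinson and Teodorescu \cite{ABKT} announced a proof of Conjecture \ref{conj} in the plane, in two steps: an extremal domain has $n\le2$, and for $n=2$ it is an annulus. The second assertion cannot hold, because Kamburov and Sciaraffia \cite{KS} found, in every dimension, non-radial solutions of \eqref{bvp} bifurcating from shells. Recently Cerezo, Fern\'andez and Mira \cite{CFM} placed the planar ones in global families of ring domains described by elliptic functions. All these domains have one hole, and we know of no earlier extremal domain with two or more.

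We show that the first assertion is false as well, and that nothing restricts the number of holes or their relative sizes. Let $\sigma$ be the area of the unit sphere $\Sp\subset\RR^d$. We measure a hole of an extremal set by its \emph{period}
$$q(H_j)=\sigma^{-1}\bigl(\lambda|\p H_j|+d\,|H_j|\bigr),\qquad \lambda=\lambda(K).$$
For a planar domain this is $\frac1{2\pi i}\oint_{\p H_j}\varphi\dd z$.

\begin{thm}\label{main}
For each $d\ge2$ there is $\delta=\delta(d)>0$ with the following property. Let $q_1,q_2,\dots$ be any finite or infinite sequence of positive numbers, and let $\lambda>0$ satisfy $\sum_jq_j\le\delta\lambda^d$. Then there is an extremal perforated set $K\subset\RR^d$ with $\lambda(K)=\lambda$ whose holes have periods exactly $q_1,q_2,\dots$. The domain $D$ and all the holes are diffeomorphic to balls and have real analytic boundaries.
\end{thm}

The periods of any extremal set are summable, and the numbers $q_j/\lambda^d$ are invariant under similarities. Together with \cite{Se,KS}, the theorem therefore gives the following.

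\begin{cor}
Let $d\ge2$. A sequence is the sequence of periods of an extremal perforated set in $\RR^d$ if and only if it is positive and summable. For every $n\ge3$ there are uncountably many pairwise non-similar extremal domains with $n$ boundary components. Conjecture \ref{conj} holds for domains with $n$ boundary components if and only if $n=1$.
\end{cor}

Our second result removes the regularity hypothesis from the planar problem. It answers question (I) in the last section of \cite{ABKT}.

\begin{thm}\label{reg}
Let $\Omega\subset\CC$ be a bounded domain whose boundary consists of $n<\infty$ disjoint rectifiable Jordan curves, of total length $P$. If $\lambda(\overline\Omega)=2|\Omega|/P$, then these curves are real analytic. In particular, $\Omega$ is a disk when $n=1$.
\end{thm}

For $n=1$ this is close to known results on weak solutions of Serrin's problem. Figalli and Zhang \cite{FZ} prove rigidity under a density bound. Zhang \cite{Zh} proves it for Smirnov domains, and shows that it fails for the distributional problem without the Smirnov condition. Theorem \ref{reg} allows any finite connectivity and assumes neither condition.

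Section \ref{phys} describes two physical models, one of which yields explicit extremal sets with infinitely many holes. Section \ref{red} reduces Theorem \ref{main} to finding a critical point of a function of the centers of the holes, and Section \ref{sol} finds one. Theorem \ref{reg} is proved in Section \ref{rect}. The last section locates the gap in \cite{ABKT} and lists what remains open.

\section{Two physical models}\label{phys}

A dilation by $t$ multiplies $\lambda$ by $t$ and the periods by $t^d$, so from now on we take $\lambda=1$. We write $B(x,t)$ for an open ball, $B_t=B(0,t)$, and $\nu$ for the normal pointing out of the region enclosed by a closed hypersurface. Let
$$g(x)=-\log|x|\quad(d=2),\qquad g(x)=\frac{|x|^{2-d}}{d-2}\quad(d\ge3),$$
so that $\nabla g=-x/|x|^d$ and $-\Delta g=\sigma\delta_0$. For a perforated set, put $K_l=\overline D\setminus\bigcup_{j\le l}H_j$. We shall recognize extremal sets by the following test.

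\begin{lemma}\label{test}
Every perforated set satisfies \eqref{lower}. Suppose that $d|K|=P(K)$, and that there are functions $u_l$ with $\Delta u_l=d$ near $K_l$ and
$$\limsup_{l\to\infty}\,\max_{\p K_l}|\nabla u_l|\le1.$$
Then $K$ is extremal and $\lambda(K)=1$.
\end{lemma}

\begin{proof}
The compact sets $K_l$ decrease to $K$. A harmonic field $f$ defined near $K$ is thus defined on $K_l$ for large $l$, and the divergence theorem gives $d|K_l|\le P(K_l)\max_{K_l}|x-f|$. Letting $l\to\infty$ proves \eqref{lower}. For the second statement, $x-\nabla u_l$ is a harmonic field and $|\nabla u_l|$ is subharmonic, so $\lambda(K)\le\max_{\p K_l}|\nabla u_l|$.
\end{proof}

We also use the regularity theorem of Kinderlehrer and Nirenberg \cite{KN}, in the following form. If $u$ is $C^2$ up to a $C^1$ hypersurface $\Gamma$, satisfies $\Delta u=d$ on one side of it, and $\nabla u$ is a unit normal on $\Gamma$, then $\Gamma$ is real analytic. The solution $u$ then continues across $\Gamma$.

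\subsection{Hollow vortices}

In the plane, a solution of \eqref{bvp} is the stream function of a steady flow of constant vorticity. Each hole is a cavity at constant pressure, and the speed is the same along all the free streamlines. From a distance a small cavity looks like a point vortex, which suggests $u\approx|x|^2/2+\sum q_jg(x-x_j)$. The vortices are at rest when $\xx=(x_1,\dots,x_N)$ is a critical point of
\begin{equation}\label{E0}
E_0(\xx)=\frac12\sum_jq_j|x_j|^2+\sum_{j<k}q_jq_k\,g(x_j-x_k).
\end{equation}
In any dimension, this is the energy of point charges in a uniform background of the opposite sign. Each charge carries two lengths,
$$r_j=q_j^{1/(d-1)},\qquad \rho_j=q_j^{1/d}.$$
At distance $r_j$ its field has unit strength, so $r_j$ is the expected radius of the hole. At the much larger distance $\rho_j$ it is screened by the background.

Chen, Walsh and Wheeler \cite{CWW} replaced the points of a fixed nondegenerate vortex configuration by small cavities in an irrotational flow. Xue and Zhan \cite{XZ} constructed rotating vortex patches with many holes, which satisfy a different boundary condition. Our construction belongs to the same circle of ideas, but it assumes no nondegeneracy, and its constants do not depend on $N$ or on the ratios $q_j/q_k$.

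\subsection{Coated spheres}

Screening alone gives explicit examples, with no smallness condition. The idea is borrowed from the coated sphere assemblages of Hashin and Shtrikman \cite{HS}.

\begin{prop}\label{cheese}
Let $A_j=B(x_j,\rho_j)$ be disjoint balls that fill $B_{R_0}$ up to a null set. Define $R>R_0$ and $t_j\in(0,\rho_j)$ by
$$R^d-R^{d-1}=R_0^d,\qquad t_j^d+t_j^{d-1}=\rho_j^d.$$
Then $K=\overline{B_R}\setminus\bigcup_jB(x_j,t_j)$ is extremal and $\lambda(K)=1$.
\end{prop}

\begin{proof}
Since $\sum\rho_j^d=R_0^d$, the perimeter is finite and $d|K|=P(K)$. For a bounded measurable set $A$, put
$$F_A(x)=\frac d\sigma\int_A\frac{x-y}{|x-y|^d}\dd y,$$
so that $|F_A|\le C|A|^{1/d}$. By Newton's theorem, the field of $B(c,\rho)$ is $x-c$ inside the ball and $\rho^d(x-c)/|x-c|^d$ outside. Let $u_l=|x|^2/2+\sum_{j\le l}\rho_j^d\,g(x-x_j)$ and $Z_l=B_{R_0}\setminus\bigcup_{j\le l}A_j$. On $\p B_R$ and on $\p B(x_j,t_j)$, $j\le l$, respectively, we obtain
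$$\nabla u_l-F_{Z_l}=(R-R_0^dR^{1-d})\nu=\nu,\qquad \nabla u_l-F_{Z_l}=(t_j-\rho_j^dt_j^{1-d})\nu=-\nu .$$
As $|Z_l|\to0$, Lemma \ref{test} applies.
\end{proof}

The single ball $A_1=B_{R_0}$ gives a shell. By Vitali's covering theorem, any finite family of disjoint balls in $B_{R_0}$ extends to a packing as above. So round holes of any prescribed sizes can coexist, at the price of infinitely many others.

\section{Reduction to a finite-dimensional problem}\label{red}

Here and in Section \ref{sol}, $C$ denotes constants depending only on $d$, and $\alpha=1/2$. For small $v\in C^{2,\alpha}(\Sp)$, let
$$G_v=\{t\theta:\theta\in\Sp,\ 0\le t<1+v(\theta)\}.$$
We first solve the problem for one boundary component in a given weak field, and then couple the components.

\subsection{One boundary component}

We begin with a balance of forces and a reciprocity law.

\begin{lemma}\label{ident}
Let $\Gamma=\p G_v$ and a sphere $\p B_t$ disjoint from it bound a shell $A$. Let $m$ be a distribution with compact support in $B_t$, and let $W$ have constant Laplacian $\kappa$ near $\overline{B_t}$. Suppose that $U=W+g*m$ continues from a neighborhood of $\p B_t$ to a function in $C^{2,\alpha}(\overline A)$ with $\Delta U=\kappa$, and that $\nabla U=\pm\nu$ on $\Gamma$.

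(a) We have $\langle m,\nabla W\rangle=0$.

(b) If these data depend smoothly on two real parameters, with $\kappa$ and $\langle m,1\rangle$ fixed, then the derivatives in the parameters satisfy $\langle\p_1m,\p_2W\rangle=\langle\p_2m,\p_1W\rangle$.
\end{lemma}

\begin{proof}
(a) The function $U$ equals a constant $c$ on $\Gamma$. The tensor
$$T=\nabla U\otimes\nabla U-\bigl(\tfrac12|\nabla U|^2+\kappa U\bigr)\mathrm{Id}$$
has divergence $(\Delta U-\kappa)\nabla U$, and on $\Gamma$ the vector $T\nu$ is a constant multiple of $\nu$. Hence $\int_{\p B_t}T\nu\dd S=0$. A radial mollification of $m$ changes neither $U$ near $\p B_t$ nor $\langle m,\nabla W\rangle$, so we may take $m$ smooth. The divergence theorem in $B_t$ then gives $\int m\,\nabla(W+g*m)=0$. Finally, $\int m\,\nabla(g*m)=0$ because $\nabla g$ is odd.

(b) Put $U_i=\p_i(U-c)$, which is harmonic in $A$ and $C^{1,\alpha}$ up to $\Gamma$. Let $V_i$ be the normal velocity of $\Gamma$. Differentiating $U=c$ and $|\nabla U|^2=1$ gives
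$$U_i+V_iU_\nu=0,\qquad \p_\nu U_i+V_iU_{\nu\nu}=0\qquad\text{on }\Gamma.$$
So $U_1$ and $U_2$ satisfy the same Robin condition. By Green's formula, the bracket
$$[U_1,U_2]=\int_{\p B_t}(U_1\p_\nu U_2-U_2\p_\nu U_1)\dd S$$
vanishes. Now $U_i=(\p_iW-\p_ic)+g*\p_im$. The bracket of two functions harmonic near $\overline{B_t}$ is zero, and so is the bracket of the two potentials, by their decay at infinity. For harmonic $k$ we have $[g*\p_im,k]=\sigma\langle\p_im,k\rangle$. Since $\langle\p_im,1\rangle=0$, the claim follows.
\end{proof}

Let $\mathcal H_t$ be the Banach space of functions continuous on $\overline{B_t}$ and harmonic inside. Put
$$X=\{h\in\mathcal H_2:h(0)=0,\ \nabla h(0)=0\}.$$
Let $\Pi:C(\p B_2)\to X$ be harmonic extension followed by subtraction of the first order Taylor polynomial at $0$. Through $\Pi$ we identify $X^*$ with the measures on $\p B_2$ that annihilate affine functions, normed by total variation.

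\begin{lemma}[A hole]\label{hole}
Near the origin of $\RR\times X$ there is a smooth map
$$(r,h)\longmapsto(v,a,\mathcal B)\in C^{2,\alpha}(\Sp)\times\RR^d\times X^*,$$
vanishing at the origin and with bounded derivative, for which the measure
$$\mu=\sigma^{-1}\bigl(rd\,\chi_{G_v}\dd y+\dd S|_{\p G_v}\bigr)$$
has the following properties.

(a) $\int k\dd\mu=k(0)+\langle\mathcal B,k\rangle$ for $k\in\mathcal H_2$. In particular, $\mu$ has mass $1$ and barycenter $0$.

(b) The function $U=r|y|^2/2+h-a\cdot y+g*\mu$ is $C^{2,\alpha}$ up to $\p G_v$ from outside, with uniform bounds, and there $\nabla U=-\nu$.

(c) $a=\int\nabla h\dd\mu$.

(d) $\mathcal B(r,h)=\p_he(r,h)$ for a smooth real function $e$.
\end{lemma}

\begin{proof}
Given small $(r,h,v,a)$, put $W=r|y|^2/2+h-a\cdot y$. There is a unique harmonic function $w$ outside $\overline{G_v}$ such that $U=W+w$ is constant on $\p G_v$ and
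$$w(y)=g(y)+\frac{\xi\cdot y}{|y|^d}+O(|y|^{-d})\quad\text{at infinity}$$
for some $\xi\in\RR^d$. To obtain $w-g$, solve the exterior Dirichlet problem with data $-W-g$, and subtract a constant if $d=2$ or a multiple of the capacitary potential if $d\ge3$. After a Kelvin transform and a pullback to a fixed ball, Schauder theory shows that $w$ depends smoothly on the data in $C^{2,\alpha}$.

We solve the equation $(\p_\nu U+1,\xi)=0$ in $C^{1,\alpha}(\Sp)\times\RR^d$ for $(v,a)$. It holds at the origin, where $U=g$, $U_\nu=-1$ and $U_{\nu\nu}=d-1$. Expand a variation $v=\sum_kv^{(k)}$ in spherical harmonics. The variation $\dot U$ equals $v$ on $\Sp$ up to a constant, so with $\theta=y/|y|$,
$$\dot U=-a\cdot y+(v^{(1)}+a\cdot\theta)|y|^{1-d}+\sum_{k\ge2}v^{(k)}|y|^{2-d-k}.$$
The variation of $\p_\nu U$ is $\p_\nu\dot U+(d-1)v$. Identifying $\xi$ with $\xi\cdot\theta$, the linearization is therefore
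$$(v,a)\longmapsto\Bigl((d-1)v^{(0)}-d\,a\cdot\theta+\sum_{k\ge2}(1-k)v^{(k)},\ \ v^{(1)}+a\cdot\theta\Bigr).$$
This operator is injective. It has index zero, because $v\mapsto\sum(k+1)v^{(k)}$ is an isomorphism from $C^{2,\alpha}(\Sp)$ onto $C^{1,\alpha}(\Sp)$, by the Schauder theory of the Robin problem in the ball. The implicit function theorem gives $v$ and $a$.

Extend $U$ into $G_v$ by its constant boundary value, and put $w=U-W$ there. Then $-\Delta w=\sigma\mu$ in $\RR^d$. The expansion at infinity shows that $\mu$ has mass $1$, that $w=g*\mu$, and that the barycenter of $\mu$ is $\xi=0$. This proves (b), and we define $\mathcal B$ by (a). It is smooth in $(r,h)$, since $\sigma\int k\dd\mu=[w,k]$ on $\p B_{3/2}$.

Part (c) is Lemma \ref{ident}(a). As $\mathcal B$ annihilates affine functions, Lemma \ref{ident}(b) says that $\p_h\mathcal B$ is symmetric. Hence (d) holds with $e(r,h)=\int_0^1\langle\mathcal B(r,th),h\rangle\dd t$.
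\end{proof}

Next let $Y=\mathcal H_{1/2}$. A measure on $\overline{B_{1/2}}$ defines an element $m\in Y^*$, and this element determines the potential $g*m$ outside $\overline{B_{1/2}}$.

\begin{lemma}[The outer boundary]\label{outer}
Near the origin of $Y^*$ there is a smooth map $m\mapsto(v,b,w)\in C^{2,\alpha}(\Sp)\times\RR^d\times Y$, vanishing at the origin and with bounded derivative, with the following properties.

(a) The function $w$ continues harmonically to $G_v$, is uniformly bounded in $C^{2,\alpha}(\overline{G_v})$, and satisfies $w(0)=0$, $\nabla w(0)=0$.

(b) $U=|x|^2/2+w+g*m+b\cdot\nabla g$ satisfies $\nabla U=\nu$ on $\p G_v$.

(c) $\langle m,x+\nabla w\rangle=(\mathrm{Id}+\nabla^2w(0))\,b$.

(d) On each hyperplane $\langle m,1\rangle=Q$ there is a smooth function $e_0$ whose derivative at $m$ is $\dot m\mapsto\langle\dot m,w\rangle$.
\end{lemma}

\begin{proof}
Given small $(m,v,b)$, let $w$ be the harmonic function in $G_v$ with $w(0)=0$ that makes $U$ constant on $\p G_v$. We solve $(\p_\nu U-1,\nabla w(0))=0$. At the origin $U=|x|^2/2$, and now
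$$\dot U=-b\cdot\theta\,|x|^{1-d}+(b\cdot\theta-v^{(1)})|x|-\sum_{k\ge2}v^{(k)}|x|^k .$$
The linearization is
$$(v,b)\longmapsto\Bigl(v^{(0)}+d\,b\cdot\theta+\sum_{k\ge2}(1-k)v^{(k)},\ \ b\cdot\theta-v^{(1)}\Bigr),$$
which is invertible as before. This gives (a) and (b).

Apply Lemma \ref{ident} on $\p B_{3/4}$ to $W=|x|^2/2+w$ and the distribution $m+b\cdot\nabla\delta_0$. Its first part is (c). Since $\nabla w(0)=0$ for all $m$, its second part says that the form $\langle\dot m,w\rangle$ is closed on the hyperplane, which gives (d).
\end{proof}

The vectors $a$ and $b$ compensate for the invariance under translations. It will turn out that they are accounted for exactly when the holes are correctly placed.

\subsection{Coupling the components}

Fix $q_1,\dots,q_N>0$ with sum $Q\le\delta$. Keep the notation $r_j,\rho_j$ of Section 2.1, and put
$$\gamma=\frac1{d-1},\qquad \eps=Q^{\gamma/d},\qquad \rho_{jk}=\max(\rho_j,\rho_k).$$
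Then $Q\le\eps$ and $r_j=\rho_j^{1+\gamma}\le\eps\rho_j$.

\begin{definition}
A configuration $\xx\in(B_{1/3})^N$ is \emph{separated} if $|x_j-x_k|\ge\rho_{jk}/2$ for all $j\ne k$. It is \emph{admissible} if no point of $\RR^d$ lies in more than three of the closed balls $\overline B(x_j,\rho_j/5)$.
\end{definition}

The admissible configurations form an open set $\mathcal A$. In a separated configuration the balls $\overline B(x_j,\rho_j/5)$ are disjoint. Points of an admissible configuration may coincide, and we will need this freedom in Section \ref{sol}.

For $\xx\in\mathcal A$, $x\in\RR^d$ and $s\in\{\gamma,1\}$, we have
\begin{equation}\label{pack}
\sum_kq_k\,(|x-x_k|+\rho_k)^{s-d}\le CQ^{s/d}.
\end{equation}
Indeed, the indices with $|x-x_k|+\rho_k\le t$ have their balls inside $\overline B(x,t)$. Their $q_k$ thus add up to at most $\min(Ct^d,Q)$, and summing over dyadic $t$ gives \eqref{pack}.

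\begin{prop}\label{reduction}
If $\delta=\delta(d)$ is small enough, there is a smooth function $\mathcal R$ on $\mathcal A$ such that
\begin{equation}\label{Rest}
|\nabla_{x_j}\mathcal R|+|\nabla^2_{x_j}\mathcal R|\le C\eps q_j\qquad(1\le j\le N),
\end{equation}
and every separated critical point $\xx$ of $E=E_0+\mathcal R$ yields a solution of \eqref{bvp} with $\lambda=1$ and periods $q_j$. Its outer domain is $D=G_{v_0}$ and its holes are $H_j=x_j+r_jG_{v_j}$, where $\|v_j\|_{C^{2,\alpha}}\le C\eps$ for $0\le j\le N$.
\end{prop}

\begin{proof}
\emph{Step 1: the fields.} By rescaling a fixed smoothing of $g$, choose smooth even functions $g_{jk}=g_{kj}$ that equal $g$ for $|x|\ge\rho_{jk}/4$ and satisfy
$$|\nabla^ig_{jk}(x)|\le C(|x|+\rho_{jk})^{2-d-i},\qquad i=1,2,3.$$
Let $\xx\in\mathcal A$, and let $\beta=(\beta_j)\in(X^*)^N$ satisfy $\|\beta\|:=\max_j\|\beta_j\|\le1$. Let $m_j$ be the image of $q_j(\delta_0+\beta_j)$ under $y\mapsto x_j+r_jy$. It has mass $q_j$, barycenter $x_j$, total variation at most $2q_j$, and support in $\overline B(x_j,2r_j)\subset B_{2/5}$.

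Put $m=\sum m_j$, and let $(v_0,b,w_0)$ be given by Lemma \ref{outer}. The field acting on the $j$th hole is
$$f_j=w_0+\sum_{k\ne j}g_{jk}*m_k,\qquad h_j(\xx,\beta)=r_j^{-1}\,\Pi\bigl[f_j(x_j+r_j\,\cdot\,)\bigr]\in X .$$
By interior estimates for harmonic functions, $m\in Y^*$ is smooth in $(\xx,\beta)$, and its first derivatives in $x_j$ and $\beta_j$ are $O(q_j)$. So the $h_j$ are smooth as well.

Write $s_{jk}=|x_j-x_k|+\rho_{jk}$. Then
\begin{equation}\label{basic}
s_{jk}\le1,\qquad q_j\le s_{jk}^d,\qquad r_j\le s_{jk}^{1+\gamma},\qquad \sum_{k\ne j}q_ks_{jk}^{\gamma-d}\le C\eps,
\end{equation}
the last by \eqref{pack}. For $x\in\overline B(x_j,2r_j)$ and $y\in\overline B(x_k,2r_k)$ we have $|\nabla^ig_{jk}(x-y)|\le Cs_{jk}^{2-d-i}$. Since $\Pi$ annihilates affine functions, Taylor's formula gives
$$\|r_j^{-1}\Pi[f(x_j+r_j\,\cdot\,)]\|\le Cr_j\max_{\overline B(x_j,2r_j)}|\nabla^2f|$$
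for any smooth $f$. Applying this to $f_j$ and to its derivatives, we find
\begin{align*}
\|h_j\|+\|\p_\beta h_j\|&\le Cr_j\Bigl(Q+\sum_{k\ne j}q_ks_{jk}^{-d}\Bigr)\le C\eps,\\
\|\p_{x_j}h_j\|&\le Cr_j\Bigl(Q+\sum_{k\ne j}q_ks_{jk}^{-d-1}\Bigr)\le C\eps,\\
\|\p_{x_j}h_k\|&\le Cq_jr_ks_{jk}^{-d-1}\qquad(k\ne j).
\end{align*}
The last bound is at most $Cr_k/\rho_k\le C\eps$, and also at most $Cq_js_{jk}^{\gamma-d}$. Therefore
\begin{equation}\label{hx}
\max_k\|\p_{x_j}h_k\|\le C\eps,\qquad \sum_kq_kr_k\|\p_{x_j}h_k\|\le C\eps q_j .
\end{equation}

\emph{Step 2: the shapes.} By Step 1, the right side of the system
$$\beta_j=\mathcal B\bigl(r_j,h_j(\xx,\beta)\bigr),\qquad 1\le j\le N,$$
has norm and Lipschitz constant at most $C\eps$ on the unit ball. For small $\delta$ it has a unique fixed point $\beta(\xx)$, which is smooth in $\xx$. Differentiating the system and using \eqref{hx}, we get
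\begin{equation}\label{bx}
\max_k\|\p_{x_j}\beta_k\|\le C\eps .
\end{equation}

\emph{Step 3: the energy.} Define
$$I(\xx,\beta)=e_0(m)+\sum_{j<k}\Bigl(\iint g_{jk}(x-y)\dd m_j(x)\dd m_k(y)-q_jq_k\,g_{jk}(x_j-x_k)\Bigr).$$
The mass of $m$ is always $Q$, so Lemma \ref{outer}(d) applies. It gives $\p_{\beta_j}I=q_jr_jh_j$ and
\begin{equation}\label{Ix}
\p_{x_j}I=\int\nabla f_j\dd m_j-\sum_{k\ne j}q_jq_k\nabla g_{jk}(x_j-x_k).
\end{equation}
The contribution of $w_0$ to $\p_{x_j}I$ and $\p_{x_j}^2I$ is $O(Qq_j)$. By the mean value theorem, the contribution of the pair $j,k$ is at most
$$Cq_jq_k(r_j+r_k)s_{jk}^{-d-1}\le Cq_jq_ks_{jk}^{\gamma-d}.$$
So \eqref{basic} yields
\begin{equation}\label{Iest}
|\p_{x_j}I|+|\p_{x_j}^2I|\le C\eps q_j .
\end{equation}

Now substitute $\beta=\beta(\xx)$ and set
$$\mathcal R(\xx)=I(\xx,\beta)+\sum_kq_kr_k\bigl(e(r_k,h_k)-\langle\beta_k,h_k\rangle\bigr).$$
When we differentiate, the terms containing derivatives of $h_k$ cancel because $\p_he=\beta_k$. Those containing derivatives of $\beta_k$ cancel because $\p_{\beta_k}I=q_kr_kh_k$. Thus
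$$\nabla_{x_j}\mathcal R=\p_{x_j}I,\qquad \nabla_{x_j}^2\mathcal R=\p_{x_j}^2I+\sum_kq_kr_k\langle\p_{x_j}\beta_k,\p_{x_j}h_k\rangle ,$$
where the partial derivatives of $I$ and $h_k$ are taken at fixed $\beta$. Estimate \eqref{Rest} follows from \eqref{hx}, \eqref{bx} and \eqref{Iest}.

\emph{Step 4: critical points.} Let $\xx$ be a separated critical point of $E$, and let $v_j,a_j,\mu_j,U_j$ be given by Lemma \ref{hole} at $(r_j,h_j)$. Define $D$ and $H_j$ as in the statement. The closures of the holes are disjoint and lie in $B_{2/5}$. Since $\mu_j$ has mass $1$,
$$|\p H_j|+d|H_j|=\sigma r_j^{d-1}=\sigma q_j.$$
Let $\hat m_j$ be the image of $q_j\mu_j$ under $y\mapsto x_j+r_jy$, and put
\begin{equation}\label{u}
p_j=g*\hat m_j,\qquad u=\frac{|x|^2}2+w_0+\sum_jp_j .
\end{equation}
Then $\Delta u=d$ in $D\setminus\bigcup\overline{H_j}$.

By Lemma \ref{hole}(a), $\hat m_j$ and $m_j$ agree on functions harmonic near $\overline B(x_j,2r_j)$. By separation, the balls $B(x_j,3r_j)$ and $B(x_k,3r_k)$ are more than $\rho_{jk}/4$ apart, so $g_{jk}$ can be replaced by $g$ throughout. Hence $f_j=w_0+\sum_{k\ne j}p_k$ in $B(x_j,3r_j)$, and it is harmonic there. By \eqref{Ix}, the equation $\nabla_{x_j}E=0$ reads
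\begin{equation}\label{balance}
q_jx_j+\int\nabla f_j\dd m_j=0 .
\end{equation}
Write $r_j^{-1}f_j(x_j+r_jy)=h_j(y)+\ell_j\cdot y+\text{const}$. By Lemma \ref{hole}(c), equation \eqref{balance} says that $x_j+\ell_j=-a_j$. Consequently, up to additive constants,
$$r_j^{-1}u(x_j+r_jy)=\frac{r_j|y|^2}2+(x_j+\ell_j)\cdot y+h_j(y)+g*\mu_j(y)=U_j(y).$$
So $\nabla u=-\nu=\nn$ on $\p H_j$.

Finally, add the equations \eqref{balance}. The mutual forces cancel, leaving
$$\langle m,x+\nabla w_0\rangle=0.$$
As $|\nabla^2w_0(0)|\le CQ$, Lemma \ref{outer}(c) gives $b=0$. Then Lemma \ref{outer}(b) gives $\nabla u=\nn$ on $\p D$.
\end{proof}

\section{Solution of the reduced problem}\label{sol}

We look for a minimum of $E$ among separated configurations, and the difficulty is to keep it away from the constraints. The first lemma adapts Lieb's argument for the separation of charges in jellium; see \cite[Theorem 4.5]{Ro}.

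\begin{lemma}\label{move}
Let $\delta=\delta(d)$ be small. Fix $j$ and points $x_k\in\overline{B_{1/4}}$, $k\ne j$, such that no point lies in more than two of their balls $\overline B(x_k,\rho_k/5)$. Then $E$, as a function of $x_j\in\overline{B_{1/4}}$, attains its minimum, and every minimum point $y^*$ satisfies
$$|y^*|<1/8,\qquad |y^*-x_k|\ge2^{-1/d}\rho_k\quad(k\ne j).$$
\end{lemma}

\begin{proof}
Every position $y\in B_{1/3}$ of the $j$th point gives an admissible configuration. Up to an additive constant, $E/q_j$ equals
$$V(y)=\frac{|y|^2}2+\sum_{k\ne j}q_kg(y-x_k)+\psi(y),$$
where $\psi(0)=0$ and $|\nabla\psi|+|\Delta\psi|\le C\eps$ by \eqref{Rest}. This function is lower semicontinuous, so it attains its minimum. Since $g\ge0$ on $B_1$, we have $V(y^*)\ge|y^*|^2/2-C\eps$. The mean of $V$ over $B_{1/10}$ is at most $1/200+C\eps$. Hence $|y^*|<1/8$ for small $\delta$.

Suppose that $y^*\in B=B(x_k,t)$, where $t=2^{-1/d}\rho_k$. For small $\delta$ we have $\overline B\subset B_{1/4}$. Consider
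$$\phi(y)=q_kg(y-x_k)+|y-x_k|^2-c,$$
with $c$ chosen so that $\phi=0$ on $\p B$. Its radial derivative at radius $s$ is $2s-q_ks^{1-d}$, which is negative for $s<t$. So $\phi>0$ in $B$. On the other hand, $\Delta(V-\phi)\le d+C\eps-2d\le0$ in $B$, in the sense of distributions. The minimum principle gives
$$V(y^*)>(V-\phi)(y^*)\ge\min_{\p B}V,$$
a contradiction.
\end{proof}

Moving one point in this way may bring it too close to a smaller charge, and so destroy separation. We repair this by moving all the points, from the largest charge to the smallest.

\begin{lemma}\label{sweep}
For small $\delta=\delta(d)$, the function $E$ has a separated critical point in $(B_{1/8})^N$.
\end{lemma}

\begin{proof}
Order the charges so that $q_1\ge\dots\ge q_N$. Let $\mathcal S$ be the compact set of separated configurations in $(\overline{B_{1/4}})^N$. It is not empty: the points can be chosen one after another, since the balls $B(x_k,\rho_k/2)$ have total volume at most $CQ$. Let $\xx$ minimize $E$ on $\mathcal S$.

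For $j=1,\dots,N$ in turn, replace $x_j$ by a minimum point $x_j'$ from Lemma \ref{move}, keeping the other points in their current positions. The lemma gives
\begin{equation}\label{sep}
|x_j'|<1/8,\qquad |x_j'-x_k'|\ge2^{-1/d}\rho_k=2^{-1/d}\rho_{jk}\quad(k<j).
\end{equation}
At each stage, the points already moved form one separated family and the points not yet moved form another. So the hypothesis of the lemma continues to hold.

No step increases $E$. Since $2^{-1/d}>1/2$, the final configuration $\xx'$ lies in the interior of $\mathcal S$ by \eqref{sep}. It minimizes $E$ on $\mathcal S$, and is therefore a critical point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\lambda=1$. For a finite sequence, Lemma \ref{sweep} and Proposition \ref{reduction} give a solution of \eqref{bvp} with the required periods. By \cite{KN}, the boundary is analytic and $u$ continues across it. The divergence theorem gives $d|K|=P(K)$, and Lemma \ref{test} shows that $K$ is extremal.

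For an infinite sequence, construct the solution \eqref{u} with periods $q_1,\dots,q_N$ for every $N$, and mark its data with a superscript $N$. The measure $\hat m_k^N$ is positive, has mass $q_k$, and is supported in $B(x_k^N,2r_k)$. Applying \eqref{pack} to the indices $k>l$, we obtain
\begin{equation}\label{tail}
\sum_{l<k\le N}|\nabla p_k^N(x)|\le C\Bigl(\sum_{k>l}q_k\Bigr)^{1/d}=:\eta_l
\end{equation}
whenever $x$ lies outside the balls $B(x_k^N,\rho_k/5)$, $k>l$. This covers a neighborhood of $\p D^N$ and the balls $B(x_j^N,3r_j)$ with $j\le l$. Note that $\eta_l\to0$.

For each fixed $j$, the functions $v_j^N$ and $p_j^N$, like $v_0^N$ and $w_0^N$, are bounded in $C^{2,\alpha}$ up to the corresponding boundaries. Along a diagonal subsequence they all converge in $C^2$ after pullback to fixed domains, and the centers converge. The limit centers are still separated, so we obtain $D$ and holes $H_j$ with disjoint closures. Passing to the limit in the corresponding identities for finite $N$ gives
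$$|\p H_j|+d|H_j|=\sigma q_j,\qquad d|D|-|\p D|=\sigma\sum_jq_j.$$
Thus $K=\overline D\setminus\bigcup H_j$ has finite perimeter and $d|K|=P(K)$.

By \eqref{tail}, near $\p D$ and near each $\p H_j$ the field $x+\nabla w_0+\sum_k\nabla p_k$ is the limit of $\nabla u^N$, and the tails of the series are uniformly small harmonic fields. So this field is locally the gradient of a function that is $C^2$ up to the boundary and solves \eqref{bvp} there. By \cite{KN}, these boundaries are analytic and the solution continues across them. Hence $w_0$ continues harmonically across $\p D$, and $p_j$ across $\p H_j$.

The functions $u_l=|x|^2/2+w_0+\sum_{j\le l}p_j$ therefore satisfy $\Delta u_l=d$ near $K_l$, and $|\nabla u_l|\le1+\eta_l$ on $\p K_l$. Lemma \ref{test} completes the proof.
\end{proof}

\section{Rectifiable boundaries}\label{rect}

We use standard facts about Hardy spaces, for which see \cite{Du}. The approach is in the spirit of the regularity theory for Bernoulli problems in \cite{ST}.

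\begin{proof}[Proof of Theorem \ref{reg}]
\emph{Step 1: the boundary equation.} Normalize so that $\lambda=1$ and $P=2|\Omega|$, and write $\nn=-i\,\mathrm dz/\mathrm ds$. Choose $\phi_l$ analytic near $\overline\Omega$ with $\max_{\overline\Omega}|\bar z-\phi_l|\to1$. By the formulas of Cauchy and Green, $\int_{\p\Omega}(\bar z-\phi_l)\nn\dd s=2|\Omega|=P$. Hence
$$\int_{\p\Omega}|(\bar z-\phi_l)\nn-1|^2\dd s\le P\max_{\overline\Omega}|\bar z-\phi_l|^2-P\longrightarrow0 .$$
Along a subsequence, $\phi_l\to\bar z-\bar\nn$ almost everywhere on $\p\Omega$, and $\phi_l\to\varphi\in H^\infty(\Omega)$ locally uniformly.

Fix a boundary curve $\Gamma$. Let $F$ map the unit disk $\DD$ conformally onto the side of $\Gamma$ that contains $\Omega$. If this side is bounded, put $f=F'$. Otherwise take $F(0)=\infty$ and put $f=\zeta^2F'$. Then $f\in H^1$ has no zeros in $\DD$, and $\nn=\zeta F'/|F'|$ almost everywhere on $\TT=\p\DD$. Koebe's distortion theorem gives
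\begin{equation}\label{koebe}
|f(\zeta)|\ge c(1-|\zeta|)
\end{equation}
with $c>0$. In the unbounded case we apply it to $1/(F-z_0)$, with $z_0$ inside $\Gamma$.

Choose $t<1$ so that $F$ maps $\{t\le|\zeta|<1\}$ into $\Omega$, and let $A=\{t<|\zeta|<1\}$. Write $H^s(A)$ for the analytic functions in $A$ whose $L^s$ means stay bounded as $|\zeta|\to1$. Each is the sum of a function in $H^s$ and a function analytic across $\TT$. By bounded convergence, $\Phi=\varphi\circ F$ has boundary values $\bar F-\bar\nn$. Thus
\begin{equation}\label{omega}
\omega:=|F'|=(\bar F-\Phi)\,\zeta F'\qquad\text{a.e. on }\TT .
\end{equation}

\emph{Step 2: $f\in H^s$ for all $s<\infty$.} Let $0<\eta<\pi/4$, and let $\Sigma$ be the closed sector $|\arg w|\le\eta$. An analytic function $\Psi:\DD\to\Sigma$ belongs to $H^s$ when $s\eta<\pi/2$, because $\operatorname{Re}\Psi^s\ge\cos(s\eta)|\Psi|^s$.

Choose a Laurent polynomial $L$ with $|L-\bar F|\le\sin\eta$ on $\TT$, and put
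$$G=(L-\Phi)\,\zeta F'\in H^1(A).$$
By \eqref{omega}, $G=\omega\,(1+(L-\bar F)\nn)$ on $\TT$. So the boundary values of $G$ lie in $\Sigma$, and their modulus is comparable to $\omega$. Write $G=G_1+G_2$, with $G_1\in H^1$ and $G_2$ analytic across $\TT$. For a large constant $M$, the boundary values of $G_1+M=G+(M-G_2)$ lie in the convex cone $\Sigma$. By the Poisson formula, so do its values in $\DD$. Therefore $G\in H^s(A)$ and $\omega\in L^s$ for $s\eta<\pi/2$. As $\eta$ is arbitrary, the claim follows.

\emph{Step 3: $1/f\in H^s$ for all $s<\infty$.} Let $\Theta$ be analytic in $\DD$, with imaginary part equal to the Poisson integral of $\arg G$. Then $e^{\pm\Theta}\in H^s$ for $s\eta<\pi/2$, and in particular for $s=2$. The function $S=Ge^{-\Theta}\in H^1(A)$ is positive almost everywhere on $\TT$. It continues across $\TT$ by reflection, and its zeros on $\TT$ have even order.

Suppose that $S(\zeta_0)=0$ with $\zeta_0\in\TT$. Then $\omega/|\zeta-\zeta_0|^2\in L^2$. The function $f/(\zeta-\zeta_0)^2$ is in the Smirnov class, so it lies in $H^2$. This gives $|f(\tau\zeta_0)|=O((1-\tau)^{3/2})$ as $\tau\to1$, contrary to \eqref{koebe}.

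So $S$ has no zeros on $\TT$, and near $\TT$ we have $1/|f|\le C/|G|\le C|e^{-\Theta}|$. Since $\eta$ is arbitrary, the claim follows. In particular, $f$ is an outer function.

\emph{Step 4: smoothness.} The function $J=(\bar F-\Phi)\zeta F'$ satisfies $\bar\p J=\zeta|F'|^2$ in $A$. Let $\mathcal C$ be the Cauchy transform of $\zeta|F'|^2\chi_A$, so that $J-\mathcal C$ is analytic in $A$. Fix $0<\alpha<1$. By Step 2, $\mathcal C\in C^\alpha(\CC)$ and $J-\mathcal C\in H^2(A)$. By \eqref{omega}, the imaginary part of $J-\mathcal C$ on $\TT$ is $-\operatorname{Im}\mathcal C$. Privalov's theorem on conjugate functions now gives $\omega\in C^\alpha(\TT)$.

Since $1/\omega$ lies in every $L^s$, $s<\infty$, the function $\omega$ has no zeros. Since $f$ is outer, $\log f\in C^\alpha(\overline\DD)$. Then $\mathcal C$ is $C^{1,\alpha}$ up to $\TT$ from inside, and the same argument gives $\log f\in C^{1,\alpha}(\overline\DD)$.

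Thus $\Gamma$ is a $C^{2,\alpha}$ curve, and $\varphi$, whose boundary values are $\bar z-\bar\nn$, is $C^{1,\alpha}$ up to $\Gamma$. Near any point of $\Gamma$, the function $u=|z|^2/2-\operatorname{Re}\int\varphi\dd z$ is $C^2$ up to the boundary and solves \eqref{bvp}. By \cite{KN}, $\Gamma$ is analytic. If $n=1$, then $u$ is single-valued and constant on $\p\Omega$, and $\Omega$ is a disk by \cite{Se}.
\end{proof}

\section{Concluding Remarks}

We end with a comment on \cite{ABKT} and three questions that this paper does not settle.

(I) The bound $n\le2$ in \cite[Theorem 3.4]{ABKT} is deduced from the positivity of the quadratic differential $\varphi'(z)\,\mathrm dz^2$ on the boundary. But when this differential is positive on the boundary, the argument principle gives it exactly $2(n-2)$ zeros inside the domain. The argument there does not exclude these zeros, since the trajectories that leave them need not reach the boundary.

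(II) Theorem \ref{main} realizes a given sequence of periods for all sufficiently large $\lambda$. Is it realized by a connected extremal set for every $\lambda>0$? We have not proved this. Shells and Proposition \ref{cheese} show that large periods do occur. However, the linearization at a large sphere degenerates at a sequence of radii, so the reduction of Section \ref{red} does not carry over as it stands. A classification of all extremal sets also remains open.

(III) With infinitely many holes, we obtain a connected compact set, but we do not claim that its interior is connected. In Proposition \ref{cheese} it can fail to be. It would be interesting to know which sets can be the accumulation set of the holes.

(IV) For $d\ge3$, all our holes are topological balls. Which other topological types occur, and does Theorem \ref{reg} have an analogue in space?

\end{document}
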